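\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\head}[1]{\vspace{1mm}\noindent\textbf{#1}}

\title{Value Iteration is Minimax Optimal:\\ Lower Bounds for MDPs without a Span Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Value iteration (VI) solves a Markov decision process (MDP) with $n$ states, $A$ actions and discount factor $\lambda$ by sweeping through the model while storing only $O(n)$ numbers. For rewards in $[0,1]$, after $k$ sweeps it returns a policy that loses at most $\lambda^k/(1-\lambda)$. Many faster variants have been proposed, and the known obstructions apply only to particular algorithms or to methods whose iterates stay in a prescribed linear span. We prove that the guarantee of VI is the best possible, \emph{including its leading constant}, among all randomized algorithms that make $k$ sweeps and store at most $nA/\poly(k,\log n)$ bits, whatever they compute. We prove the same for algorithms with unlimited memory and exact arithmetic that perform $k$ rounds of Bellman updates, even if they make many updates per round and evaluate policies exactly. In both models, on MDPs with polynomially many states and actions, no algorithm saves more than one iteration over VI in the worst case. We also extend the known lower bound on the Bellman residual to both models, and show that querying states one at a time, in an adaptive order, saves at most a constant factor.
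\end{abstract}

\section{Introduction.}

Value iteration (VI) is the basic algorithm for discounted Markov decision processes (MDPs). Each iteration reads the model once, and only a value vector is kept between iterations. Its weakness is the number of iterations, which grows with the effective horizon $1/(1-\lambda)$. Gradient descent has a similar weakness, which momentum reduces to its square root, and it is natural to ask for the same improvement in dynamic programming.

Goyal and Grand-Cl\'ement~\cite{GGC} developed this analogy. They obtained a square-root dependence for evaluating a policy whose Markov chain is reversible. In the other direction, they showed that the rate $\lambda^s$ cannot be improved during the first $n-1$ iterations by any method satisfying
\begin{equation}\label{eq:span}
\bm v_0=\bm 0,\qquad \bm v_{s+1}\in\mathrm{span}\{\bm v_0,\dots,\bm v_s,T(\bm v_0),\dots,T(\bm v_s)\},
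\end{equation}
where $T$ is the Bellman operator. In Euclidean problems such a span condition is harmless, because a hard instance can be rotated to defeat an arbitrary algorithm. An MDP cannot be rotated, and \eqref{eq:span} is a real restriction. It excludes policy iteration, Gauss--Seidel updates and sampling. Moreover, the hard instance of \cite{GGC} is a deterministic chain with one action. The two evaluations $T(\bm 0)$ and $T((1,2,\dots,n))$ reveal such a chain completely, so an algorithm that leaves the span solves it at once.

This leaves open whether the factor $1/(1-\lambda)$ is a property of the problem or only of the methods tried so far. We show that it is a property of the problem.

\subsection{Our Contributions.}

\head{Exact optimality under limited memory.}
We consider arbitrary randomized algorithms that sweep $k$ times through the model. They see all the data of the current state and have unlimited computing power. The only constraint is that they carry at most $nA/\poly(k,\log n)$ bits from one state to the next, which is almost the size of a table of all state-action pairs. We show that the worst-case errors of such an algorithm are at least
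\[
(1-o(1))\,\frac{\lambda^k}{2(1-\lambda)}\ \text{ for the value function},\qquad
(1-o(1))\,\frac{\lambda^k}{1-\lambda}\ \text{ for the policy}
\]
(Theorem~\ref{th:main}). VI attains both bounds with $O(n)$ stored numbers. Hence it cannot be accelerated, even by a constant factor, without storing nearly as many bits as there are state-action pairs.

\head{Exact optimality for Bellman queries.}
The same bounds hold for algorithms with unlimited memory that evaluate $T$ at arbitrary real vectors in $k$ rounds. Each round may contain $A/\poly(k,\log n)$ evaluations, and each evaluation may also return the greedy policy and its transition matrix. This covers momentum, Anderson and quasi-Newton schemes, policy iteration, and any combination of them. If VI guarantees an $\epsilon$-optimal policy after $K$ iterations, then no such algorithm guarantees one after $K-2$ (Corollary~\ref{cor:count}).

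\head{Residuals and asynchronous updates.}
We remove the span condition from the lower bound of Lee and Ryu~\cite{LR} on the Bellman residual (Theorem~\ref{th:residual}). We also show that an algorithm that evaluates $T$ one state at a time, in any adaptive order, saves at most a constant factor over VI (Theorem~\ref{th:async}).

\head{A planted path that fades slowly.}
Our hard MDPs are random and layered, with one planted path to the reward. Each step of the path is shared by a group of $m$ states, and the relevant action of each of these states looks like all its other actions. The step can be recognized only by comparing the states of the group, which is expensive until the previous step is known. Because transitions average over a group, accidental matches erode only a small fraction of the advantage of the path at each step. This is what gives the exact rate $\lambda^k$.

\head{Scope.}
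We bound sweeps and queries, and not the running time of algorithms with random access to the model. The instances need a number of actions polynomial in $k$ and $\log n$, so the results say nothing about policy evaluation or about MDPs with very few actions. The instances for asynchronous updates have exponentially many actions.

\subsection{Related Literature.}

\head{Accelerating value iteration.}
Besides \cite{GGC}, accelerated schemes use higher-order momentum under spectral assumptions~\cite{AGQS}, feedback control~\cite{FG}, Anderson mixing~\cite{GS} and anchoring~\cite{LR}. A different line of work improves the running time through variance reduction, interior point methods or randomized elimination of actions~\cite{SWWY,Brand,GST}, with direct access to the model. When the horizon is large compared with $n$, VI is far from optimal. An approximate fixed point of any contraction for $\|\cdot\|_\infty$ can be found with $O(n\log(1/\epsilon))$ evaluations~\cite{CLY}. Recent work does this in quasipolynomial time~\cite{SF} and then in polynomial time~\cite{OpenAI,Fearnley}, with polynomially many evaluations in the latter case. Our results concern the complementary regime, where $n$ is polynomially larger than the number of iterations.

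\head{Lower bounds for MDPs and fixed points.}
The closest results are the span lower bounds of \cite{GGC} and \cite{LR}. Lower bounds for specific families are known for Mann iterations~\cite{CC} and for policy mirror descent~\cite{JPR}. In Euclidean space the span condition can be removed~\cite{NY,PR}. Chen and Wang~\cite{CW} bound the number of entries of an MDP that must be read, a bound that a single sweep already meets. We know of no earlier lower bound of order $1/(1-\lambda)$ on the sweeps or Bellman evaluations of unrestricted algorithms. The masking of one action by others in Section~\ref{sec:async} is in the spirit of the wall function of \cite{BJLLS}.

\head{Streaming and communication.}
Lower bounds on passes are classically derived from pointer chasing~\cite{NW,GO}. We borrow from Assadi, Chen and Khanna~\cite{ACK} the idea of hiding each pointer in the agreement between different players; see also \cite{AGLMM}. Their pointers are shared by two players. In an MDP this would halve the advantage of the path at every step, and give no dependence on the horizon. We therefore use many players per pointer, and plant a single path in a product distribution. The analysis of one layer follows the information-theoretic treatment of multiparty disjointness and distributed detection~\cite{BJKS,Shamir,BGMNW}. Our proofs do not rely on results from these papers.

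\section{Preliminaries on MDP.}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. An MDP has states $[n]$, actions $[A]$, rewards $r_{ia}\in[0,1]$, transition distributions $\bm P_{ia}$ and a discount factor $\lambda\in(0,1)$. A stationary policy $\pi$, possibly randomized, has a reward vector $\bm r_\pi$ and a transition matrix $\bm L_\pi$. Its value function $\bm v^\pi$ is the fixed point of $T_\pi(\bm v)=\bm r_\pi+\lambda\bm L_\pi\bm v$. The optimal value function $\bm v^*$ is the fixed point of
\[
T(\bm v)_i=\max_{a\in[A]}\{r_{ia}+\lambda\,\bm P_{ia}^\top\bm v\}.
\]
Both operators are monotone $\lambda$-contractions for $\|\cdot\|_\infty$, and $\bm 0\le\bm v^\pi\le\bm v^*\le(1-\lambda)^{-1}\bm 1$~\cite{Puterman}. The \emph{greedy policy} for $\bm v$ picks the maximizing action of smallest index at each state. A policy is $\epsilon$-optimal if $\|\bm v^\pi-\bm v^*\|_\infty\le\epsilon$.

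We first recall the classical guarantee of VI, in a form that allows for rounding.

\begin{proposition}\label{prop:VI}
Let $\eta\ge0$ and $\bm v_0=\bm 0$. Let $\bm v_s$ be $T(\bm v_{s-1})$ rounded down to multiples of $\eta$ (with no rounding if $\eta=0$), and let $\pi_s$ be greedy for $\bm v_{s-1}$. Then for $k\ge1$,
\[
\bm v^*-\frac{\lambda^k+\eta}{1-\lambda}\,\bm 1\ \le\ \bm v_k\ \le\ \bm v^{\pi_k}\ \le\ \bm v^*.
\]
\end{proposition}

\begin{proof}
The update is monotone and $\bm v_1\ge\bm v_0$, so the iterates are nondecreasing. Hence $\bm v_k\le T_{\pi_k}(\bm v_{k-1})\le T_{\pi_k}(\bm v_k)$, which gives $\bm v_k\le\bm v^{\pi_k}$. The first inequality follows from $\|\bm v^*-\bm v_s\|_\infty\le\lambda\|\bm v^*-\bm v_{s-1}\|_\infty+\eta$.
\end{proof}

For $\eta=0$, the policy $\pi_k$ loses at most $\lambda^k/(1-\lambda)$. Adding half of this amount to every entry of $\bm v_k$ gives an estimate of $\bm v^*$ with error at most $\lambda^k/(2(1-\lambda))$. For $\eta=\delta\lambda^k$, these bounds grow by a factor $1+\delta$, and VI stores $O(n)$ words of $O(\log\frac{A}{\eta(1-\lambda)})$ bits.

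We compare VI with two classes of algorithms. Both know $n$, $A$ and $\lambda$, may use an unlimited random seed, and output a vector $\hat{\bm v}\in\R^n$ and a stationary policy $\hat\pi$.

\begin{definition}[Sweep algorithm]
The \emph{record} of a state consists of the rewards and transition distributions of all its actions. A \emph{$k$-sweep algorithm with $S$ bits of memory} runs through the $n$ records $k$ times. Each sweep goes in increasing or in decreasing order of the states, the directions being fixed in advance. At each step the memory, a string of $S$ bits, is replaced by an arbitrary function of the memory, the current record, the step number and the seed. The output is an arbitrary function of the final memory and the seed.
\end{definition}

\begin{definition}[Query algorithm]
A \emph{greedy query} submits any $\bm v\in\R^n$ and receives $T(\bm v)$, the greedy policy $\pi$ for $\bm v$, and $(\bm r_\pi,\bm L_\pi)$. A \emph{policy query} submits a deterministic policy $\pi$ and receives $(\bm r_\pi,\bm L_\pi)$. A \emph{$k$-round query algorithm} makes $k$ batches of queries. Each batch, and the output, is an arbitrary function of the seed and of the answers to earlier batches.
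\end{definition}

Sweep algorithms include Gauss--Seidel VI and its symmetric version. Query algorithms include every method satisfying \eqref{eq:span}. They can evaluate exactly every policy they have seen, so an iteration of policy iteration is one round with one query.

Finally, we use three standard facts. The total variation distance between two distributions on a finite set is $\sum_x(P(x)-Q(x))_+$, and it bounds the change in the expectation of any $[0,1]$-valued function. By Pinsker's inequality, a distribution on $[w]$ with entropy $h$ (in nats) is within distance $\sqrt{(\ln w-h)/2}$ of uniform. By Chernoff's bound, a sum of independent indicators with mean at most $t/6$ is at least $t$ with probability at most $2^{-t}$.

\section{Optimality of Value Iteration.}\label{sec:main}

\subsection{Statement of the lower bound.}

Fix $\lambda\in(0,1)$, $\delta\in(0,1/4]$ and integers $k\ge1$, $n\ge2$ and $A$. We assume that
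\begin{equation}\label{eq:size}
m^{10}\le A\le n,\qquad\text{where } m=\left\lceil 3k\,\delta^{-1}\log_2 n\right\rceil .
\end{equation}

\begin{theorem}\label{th:main}
Assume \eqref{eq:size}, and consider either
\begin{enumerate}
\item[(i)] a $k$-sweep algorithm with at most $nA/m^{10}$ bits of memory, or
\item[(ii)] a $k$-round query algorithm with at most $A/m^{10}$ queries per round.
\end{enumerate}
There is an MDP with $n$ states, $A$ actions and rewards in $\{0,1\}$ on which, with probability at least $1-\delta$, the output satisfies both
\begin{equation}\label{eq:main}
\|\hat{\bm v}-\bm v^*\|_\infty\ge(1-\delta)\,\frac{\lambda^k}{2(1-\lambda)}
\qquad\text{and}\qquad
\|\bm v^{\hat\pi}-\bm v^*\|_\infty\ge(1-2\delta)\,\frac{\lambda^k}{1-\lambda}.
\end{equation}
\end{theorem}

As $\delta$ tends to $0$, these are the guarantees of Proposition~\ref{prop:VI}. In terms of the number of iterations we obtain the following.

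\begin{corollary}\label{cor:count}
Let $K$ be the least integer with $\lambda^K/(1-\lambda)\le\epsilon$, so that VI returns an $\epsilon$-optimal policy after $K$ iterations. Suppose that $K\ge3$ and that \eqref{eq:size} holds with $k=K-2$ and $\delta=(1-\lambda)/4$. Then every algorithm as in Theorem~\ref{th:main}, on some MDP, returns an $\epsilon$-optimal policy with probability at most $1/4$.
\end{corollary}

\begin{proof}
We have $1-2\delta\ge\lambda$, so the loss in \eqref{eq:main} is at least $\lambda^{K-1}/(1-\lambda)>\epsilon$.
\end{proof}

The proof of Theorem~\ref{th:main} has two parts. We first construct random MDPs in which any accurate output reveals the end of a planted path. We then show that $k$ sweeps or rounds reveal almost nothing about it.

\subsection{Layered instances with a planted path.}\label{sec:instance}

Set
\[
\beta=\frac{\delta}{k},\qquad w=\left\lfloor\frac{n}{3km}\right\rfloor,\qquad
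B=\left\lfloor\frac{\delta A}{24k^2m}\right\rfloor,\qquad S=\left\lfloor\frac{nA}{m^{10}}\right\rfloor .
\]
Since $m\ge12$, assumption \eqref{eq:size} gives $\log_2n\ge35$, and therefore $m\ge100k/\delta$. In particular $n/(3km)\ge4$ and $\delta A/(24k^2m)\ge8/\delta^2$. Together with $A\le n$, this gives
\begin{equation}\label{eq:params}
w\ge\frac{n}{4km},\qquad \frac{\delta A}{48k^2m}\le B\le\frac{\beta w}{6},\qquad w\ge B\ge\frac{4}{\delta^2}.
\end{equation}

\head{States.}
There is a state $(\ell,y,j)$ for each $\ell\in\{0,\dots,k\}$, $y\in[w]$ and $j\in[m]$. We call $\ell$ its \emph{layer}. The $m$ states with the same $(\ell,y)$ form a \emph{group}. This uses at most $2n/3$ states. The other states are absorbing and have zero reward.

\head{Random data.}
Draw the following independently and uniformly: group indices $z_0,\dots,z_k\in[w]$, actions $a_1,\dots,a_k\in[B]$, and tables $Y_{\ell,j}:[w]\times[B]\to[w]$ for $\ell\in[k]$ and $j\in[m]$. Let $X_{\ell,j}$ be the table $Y_{\ell,j}$ with one entry overwritten:
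\[
X_{\ell,j}(z_\ell,a_\ell)=z_{\ell-1}.
\]

\head{Transitions and rewards.}
The states of layer $0$ are absorbing. Their reward is $1$ in group $(0,z_0)$ and $0$ elsewhere. For $\ell\ge1$, action $a\in[B]$ at state $(\ell,y,j)$ has zero reward and leads to a uniformly random state of group $(\ell-1,X_{\ell,j}(y,a))$. The actions $a>B$ are copies of action $1$.

Thus every state of group $(\ell,z_\ell)$ has an action leading to group $(\ell-1,z_{\ell-1})$. Other states may have such an action by accident. Let $\mathcal G$ be the event that, for all $\ell\in[k]$ and $y\in[w]$, there are fewer than $\beta m$ indices $j$ for which $Y_{\ell,j}(y,\cdot)$ takes the value $z_{\ell-1}$.

\begin{lemma}\label{lem:good}
The event $\mathcal G$ fails with probability at most $\delta/4$.
\end{lemma}

\begin{proof}
Fix $\ell$, $y$ and $z_{\ell-1}$. The indices $j$ are counted independently, each with probability at most $B/w\le\beta/6$. The count therefore reaches $\beta m$ with probability at most $2^{-\beta m}\le n^{-3}$. There are $kw\le n$ pairs $(\ell,y)$, and $n^{-2}\le\delta/4$.
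\end{proof}

For $\bm v\in\R^n$, let $\bar v(\ell,y)$ be the average of $\bm v$ over group $(\ell,y)$. The advantage of the planted group in layer $\ell$ is
\[
\Delta_\ell(\bm v)=\bar v(\ell,z_\ell)-\max_{y\ne z_\ell}\bar v(\ell,y).
\]
The next lemma shows that it decays at almost exactly the rate $\lambda$.

\begin{lemma}\label{lem:gap}
Suppose that $\mathcal G$ holds, that $\|\bm v-T(\bm v)\|_\infty\le\rho$, and that $\Delta_{\ell-1}(\bm v)\ge0$ for some $\ell\in[k]$. Then
\[
\Delta_\ell(\bm v)\ge\lambda(1-\beta)\,\Delta_{\ell-1}(\bm v)-2\rho .
\]
In particular, on $\mathcal G$,
\begin{equation}\label{eq:gap}
\Delta_\ell(\bm v^*)\ge(1-\beta)^\ell\,\frac{\lambda^\ell}{1-\lambda},\qquad 0\le\ell\le k.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\bar v(\ell-1,z_{\ell-1})$ and $f=\max_{y\ne z_{\ell-1}}\bar v(\ell-1,y)$, so that $g\ge f$. On group $(\ell,z_\ell)$, the vector $T(\bm v)$ equals $\lambda g$. On any other group of layer $\ell$, it is at most $\lambda g$ at fewer than $\beta m$ states and at most $\lambda f$ at the others. Its average there is at most $\lambda f+\lambda\beta(g-f)$. Hence $\Delta_\ell(T(\bm v))\ge\lambda(1-\beta)(g-f)$, and passing from $T(\bm v)$ to $\bm v$ changes each average by at most $\rho$. Inequality \eqref{eq:gap} follows by induction, with $\rho=0$ and $\Delta_0(\bm v^*)=1/(1-\lambda)$.
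\end{proof}

\subsection{From algorithms to protocols.}

We treat both classes of algorithms through one communication problem. For each $\ell\in[k]$ and $j\in[m]$, player $(\ell,j)$ of layer $\ell$ holds a table $[w]\times[B]\to[w]$, which describes the states $(\ell,\cdot,j)$. Layer $0$ has a single player, who holds $z_0$.

A \emph{protocol} has $k$ rounds. In each round, every player writes $S$ bits on a common board, as a deterministic function of its input and of the board. The speaking order is fixed in advance and has two properties:
\begin{itemize}
\item in every round, the players of a layer speak consecutively;
\item in round $\ell$, layer $\ell$ speaks before layer $\ell-1$.
\end{itemize}

\begin{lemma}\label{lem:protocol}
For each algorithm as in Theorem~\ref{th:main}, the states can be numbered so that the following holds. For every value of the seed, there is a protocol whose final board determines the output of the algorithm.
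\end{lemma}

\begin{proof}
Consider a sweep algorithm. Arrange the layers on a line, starting from layer $0$. For $\ell=1,\dots,k$, insert layer $\ell$ just before layer $\ell-1$ if sweep $\ell$ is increasing, and just after it otherwise. Number the states in this order, keeping the states of each player consecutive and placing the unused states with layer $0$. In each sweep, a player reads the last message on the board, runs the algorithm through its own records, and writes the resulting memory.

Now consider a query algorithm, and let the layers speak in the order $k,\dots,0$. The player of layer $0$ writes $z_0$. By induction, the board at the start of a round determines all earlier answers, and hence the queries of this round. For each query and each of its $w$ states, player $(\ell,j)$ writes the greedy or requested action, identified with an element of $[B]$, and the group to which it leads. This determines $(\bm r_\pi,\bm L_\pi)$ and, for a greedy query, the real vector $T(\bm v)=\bm r_\pi+\lambda\bm L_\pi\bm v$. A player needs $w\lceil\log_2(Bw)\rceil\le wm\le n/3$ bits per query, hence at most $S$ bits per round.
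\end{proof}

\subsection{The end of the path stays hidden.}

The next lemma is the main step. Informally, layer $\ell$ cannot find its planted entry before $z_{\ell-1}$ is known, and it learns $z_{\ell-1}$ only after its turn in round $\ell$.

\begin{lemma}\label{lem:hidden}
Run a protocol on the inputs $z_0$ and $(X_{\ell,j})$, and let $\tau$ be the final board. The law of $(\tau,z_k,a_k)$ is within total variation distance
\[
km\sqrt{\frac{kS}{2wB}}\ \le\ \frac{\delta}{4}
\]
of a law under which $(z_k,a_k)$ is uniform on $[w]\times[B]$ and independent of $\tau$.
\end{lemma}

\begin{proof}
We plant the path one layer at a time. For $0\le\ell\le k$, let $\PP_\ell$ denote the experiment in which the players of layers $1,\dots,\ell$ hold their tables $X$, the players of higher layers hold their tables $Y$, and the player of layer $0$ holds $z_0$. Write $\E_\ell$ for the expectation, and put $\PP_{-1}=\PP_0$. The true experiment is $\PP_k$.

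For $\ell<k$, let $\tau_\ell$ be the board just before layer $\ell$ starts to speak in round $\ell+1$, and let $\tau_k=\tau$. The speaking order ensures that, for $\ell\in[k]$,
\begin{equation}\label{eq:silent}
\tau_\ell\text{ extends }\tau_{\ell-1},\text{ and no player of layer $\ell$ speaks in between.}
\end{equation}
For $\ell\ge1$, no input depends on $(z_\ell,a_\ell)$ under $\PP_{\ell-1}$. Also, the player of layer $0$ has not yet spoken in $\tau_0$. Therefore, for $0\le\ell\le k$,
\begin{equation}\label{eq:indep}
\text{under }\PP_{\ell-1},\ z_\ell\text{ is uniform and independent of }\tau_\ell .
\end{equation}

Let $d_0=0$. For $\ell\ge1$, let $d_\ell$ be the total variation distance between the laws of $(\tau_\ell,z_\ell,a_\ell)$ under $\PP_\ell$ and under $\PP_{\ell-1}$. We will show that
\begin{equation}\label{eq:step}
d_\ell\le d_{\ell-1}+m\sqrt{\frac{kS}{2wB}},\qquad \ell\in[k].
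\end{equation}
Fix $\ell\in[k]$, and let $\mu$ be the uniform distribution on tables. For a board $t$, let $R_j(t)$ be the set of tables with which player $(\ell,j)$ would write its messages in $t$, given the messages that precede them in $t$. When $\mu(R_j(t))>0$, define
\[
\Lambda_j(t;y,a,x)=w\cdot\mu\bigl(Y(y,a)=x\ \big|\ Y\in R_j(t)\bigr),
\]
and otherwise put $\Lambda_j=1$. These objects depend only on the protocol, and not on the experiment.

\head{Step 1: the likelihood ratio.}
Let $W$ consist of all the variables $z$ and $a$ and of all the tables $Y$ outside layer $\ell$. Under $\PP_{\ell-1}$ and $\PP_\ell$, the variable $W$ has the same law and gives the same inputs to the players outside layer $\ell$. Given $W$, the inputs of layer $\ell$ are independent in both experiments. They have law $\mu$ under $\PP_{\ell-1}$, and law $\mu(\,\cdot\mid Y(z_\ell,a_\ell)=z_{\ell-1})$ under $\PP_\ell$.

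A board $t$ occurs exactly when the input of each player is consistent with it. Let $\chi(t,W)\in\{0,1\}$ indicate that this is so outside layer $\ell$. By Bayes' rule,
\begin{align*}
\PP_{\ell-1}(\tau_\ell=t\mid W)&=\chi(t,W)\prod_{j=1}^m\mu(R_j(t)),\\
\PP_{\ell}(\tau_\ell=t\mid W)&=\chi(t,W)\prod_{j=1}^m\mu(R_j(t))\,\Lambda_j(t;z_\ell,a_\ell,z_{\ell-1}).
\end{align*}
By \eqref{eq:silent} we have $R_j(\tau_\ell)=R_j(\tau_{\ell-1})$. Bounding $d_\ell$ by the distance between the two laws of $(\tau_\ell,W)$, we obtain
\[
d_\ell\le\E_{\ell-1}\Bigl[\Bigl(1-\prod_{j=1}^m\Lambda_j(\tau_{\ell-1};z_\ell,a_\ell,z_{\ell-1})\Bigr)_+\Bigr].
\]
Under $\PP_{\ell-1}$, the pair $(z_\ell,a_\ell)$ is uniform and independent of $(\tau_{\ell-1},z_{\ell-1})$. The right-hand side is therefore $\E_{\ell-1}[\phi(\tau_{\ell-1},z_{\ell-1})]$, where
\[
\phi(t,x)=\frac1{wB}\sum_{y,a}\Bigl(1-\prod_{j=1}^m\Lambda_j(t;y,a,x)\Bigr)_+ .
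\]

\head{Step 2: removing the previous step of the path.}
Since $\phi$ takes values in $[0,1]$, replacing $\PP_{\ell-1}$ by $\PP_{\ell-2}$ changes its expectation by at most $d_{\ell-1}$. By \eqref{eq:indep}, under $\PP_{\ell-2}$ the index $z_{\ell-1}$ is uniform and independent of $\tau_{\ell-1}$. Moreover $(1-\prod_j\Lambda_j)_+\le\sum_j(1-\Lambda_j)_+$ for nonnegative numbers $\Lambda_j$. Hence
\begin{equation}\label{eq:sum}
d_\ell\le d_{\ell-1}+\sum_{j=1}^m\E_{\ell-2}\Bigl[\frac1{wB}\sum_{y,a}\ \frac1w\sum_{x}\bigl(1-\Lambda_j(\tau_{\ell-1};y,a,x)\bigr)_+\Bigr].
\end{equation}

\head{Step 3: one player says little about a typical entry.}
Fix $j$ and a board $t$ with $\mu(R_j(t))>0$, and let $Y$ be uniform on $R_j(t)$. The quantity $\frac1w\sum_x(1-\Lambda_j(t;y,a,x))_+$ is the total variation distance between the law of $Y(y,a)$ and the uniform law on $[w]$. Let $h_{y,a}$ be the entropy of $Y(y,a)$. By subadditivity of entropy,
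\[
\sum_{y,a}(\ln w-h_{y,a})\le wB\ln w-\ln|R_j(t)|=\ln\frac1{\mu(R_j(t))}.
\]
By Pinsker's inequality and the concavity of the square root, the $j$-th term of \eqref{eq:sum} is at most
\[
\left(\frac1{2wB}\ \E_{\ell-2}\Bigl[\ln\frac1{\mu(R_j(\tau_{\ell-1}))}\Bigr]\right)^{1/2}.
\]
Under $\PP_{\ell-2}$, the table of player $(\ell,j)$ has law $\mu$ and is independent of the other inputs. Fix the other inputs. The board $\tau_{\ell-1}$ is then determined by the messages of this player, so it takes at most $2^{kS}$ values. A possible value $t$ is taken exactly when the table lies in $R_j(t)$. Thus the conditional expectation of $\ln(1/\mu(R_j(\tau_{\ell-1})))$ is the entropy of $\tau_{\ell-1}$, which is at most $kS\ln2\le kS$. This proves \eqref{eq:step}.

Summing \eqref{eq:step} gives $d_k\le km\sqrt{kS/(2wB)}$, and under $\PP_{k-1}$ the pair $(z_k,a_k)$ is uniform and independent of $\tau$. Finally, \eqref{eq:params} gives $wB\ge\delta nA/(192k^3m^2)$. Using $m\ge100k/\delta$,
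\[
\frac{k^3m^2S}{2wB}\le\frac{96\,k^6}{\delta\,m^6}\le\frac{96\,\delta^5}{10^{12}}\le\Bigl(\frac\delta4\Bigr)^2. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}.}

\begin{proof}
Fix the seed and draw the MDP as in Section~\ref{sec:instance}. By Lemma~\ref{lem:protocol}, the output $(\hat{\bm v},\hat\pi)$ is a function of the final board $\tau$ of a protocol. Let $\theta$ be the probability that $\hat\pi$ plays $a_k$ or a copy of $a_k$, averaged over the states of group $(k,z_k)$. Consider the events
\[
\mathcal E_1=\{\Delta_k(\hat{\bm v})>0\},\qquad \mathcal E_2=\{\theta>\delta\},
\]
which are determined by $(\tau,z_k,a_k)$.

Suppose first that $(z_k,a_k)$ is uniform and independent of $\tau$. At most one group of layer $k$ has a strictly largest average, so $\mathcal E_1$ has probability at most $1/w\le\delta/4$. The mean of $\theta$ is $1/B$, so $\mathcal E_2$ has probability at most $1/(B\delta)\le\delta/4$. By Lemmas~\ref{lem:good} and~\ref{lem:hidden}, in the true experiment
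\begin{equation}\label{eq:event}
\text{with probability at least $1-\delta$, $\ \mathcal G$ holds and neither $\mathcal E_1$ nor $\mathcal E_2$ occurs.}
\end{equation}
We show that this event implies \eqref{eq:main}.

For the value function, \eqref{eq:gap} and $(1-\beta)^k\ge1-\delta$ give
\[
2\,\|\hat{\bm v}-\bm v^*\|_\infty\ge\Delta_k(\bm v^*)-\Delta_k(\hat{\bm v})\ge(1-\delta)\frac{\lambda^k}{1-\lambda}.
\]

For the policy, $\mathcal G$ ensures that at more than $(1-\beta)m$ states $i$ of group $(k,z_k)$, only $a_k$ and its copies lead to group $(k-1,z_{k-1})$. At such a state, every other action $a$ satisfies
\[
r_{ia}+\lambda\bm P_{ia}^\top\bm v^*\le v_i^*-\lambda\Delta_{k-1}(\bm v^*).
\]
Since $\bm v^{\hat\pi}\le T_{\hat\pi}(\bm v^*)\le\bm v^*$, the average of $\bm v^*-\bm v^{\hat\pi}$ over the group is at least
\[
(1-\beta-\theta)\,\lambda\,\Delta_{k-1}(\bm v^*)\ge(1-\beta-\delta)(1-\beta)^{k-1}\frac{\lambda^k}{1-\lambda}\ge(1-2\delta)\frac{\lambda^k}{1-\lambda}.
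\]

Thus, for every seed, \eqref{eq:main} holds with probability at least $1-\delta$ over the MDP. By averaging, there is one MDP on which it holds with probability at least $1-\delta$ over the seed.
\end{proof}

We add three comments on the theorem.

\begin{remark}[The memory threshold]
The quantity $nA$ is the right one up to polynomial factors in the horizon, the accuracy and $\log n$. Indeed, one sweep can store $\poly(1/(1-\lambda),1/\epsilon,\log(nA))$ sampled transitions for each state-action pair, together with rounded rewards. Solving the empirical MDP then gives an $\epsilon$-optimal policy with high probability~\cite{AMK}.
\end{remark}

\begin{remark}[Dependence on the number of states]
Fix $c\in(0,1]$, and take $A=n$, $\delta=1/4$, $k=\lfloor n^{c/10}/(13\log_2n)\rfloor$ and $\lambda=1-1/(k+1)$, with $n$ large. Then $m^{10}\le n^c$ and $\lambda^k\ge1/e$. So an algorithm with $n^{2-c}$ bits of memory needs $n^{\Omega(c)}$ sweeps even to find a policy that loses less than a $1/(2e)$ fraction of the range $1/(1-\lambda)$ of the values.
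\end{remark}

\begin{remark}[A single initial state]
The difficulty does not come from asking for a good policy at every state. Let $h=\lceil\log_An\rceil$. From at most $w+h$ unused states, build a fixed tree of depth $h$ with zero rewards, in which the controller selects any group of layer $k$ and then moves to a uniform state of that group. In the proof, let $\theta$ be instead the probability that $\hat\pi$ selects $z_k$. Its mean under the independent law is $1/w$, so \eqref{eq:event} still holds. The loss at the root is then at least $(1-\theta)\lambda^h\Delta_k(\bm v^*)\ge(1-2\delta)\lambda^{k+h}/(1-\lambda)$.
\end{remark}

\section{Lower bound on the Bellman residual.}\label{sec:residual}

The residual $\|\bm v-T(\bm v)\|_\infty$ is the usual stopping criterion, and for this criterion plain VI is not optimal. Lee and Ryu~\cite{LR} proved that Anchored VI, started at $\bm v_0$, reaches after $k$ iterations a residual within a constant factor of
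\[
\frac{\lambda^k}{\sum_{s=0}^k\lambda^s}\,\|\bm v_0-\bm v^*\|_\infty .
\]
They also proved that this quantity is a lower bound under a span condition. Our instances give the same bound without that condition.

\begin{theorem}\label{th:residual}
Assume \eqref{eq:size}, and let $\bm v_0=\frac12\bm 1$. For every algorithm as in Theorem~\ref{th:main}, there is an MDP with $n$ states, $A$ actions and $\|\bm v_0-\bm v^*\|_\infty\le1/2$ on which, with probability at least $1-\delta$,
\[
\|\hat{\bm v}-T(\hat{\bm v})\|_\infty\ge(1-\delta)\,\frac{\lambda^k}{\sum_{s=0}^k\lambda^s}\cdot\frac12 .
\]
\end{theorem}

\begin{proof}
Modify the instances so that each state of layer $0$ pays its reward once and then moves to a fixed unused state. Then $\bm 0\le\bm v^*\le\bm 1$. Lemmas~\ref{lem:good}, \ref{lem:protocol} and~\ref{lem:hidden} and the first inequality of Lemma~\ref{lem:gap} are unaffected, so \eqref{eq:event} holds for every seed.

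Let $\rho$ be the residual of $\hat{\bm v}$. Suppose that $\mathcal G$ holds and that $\rho$ is below the claimed bound. Put $\gamma=\lambda(1-\beta)$ and
\[
D_\ell=\gamma^\ell-2\rho\sum_{s=0}^{\ell}\gamma^s,\qquad\text{so that } D_\ell=\gamma D_{\ell-1}-2\rho .
\]
Since $\gamma^k\ge(1-\delta)\lambda^k$ and $\gamma\le\lambda$, we have $D_k>0$, and hence $D_\ell>0$ for all $\ell\le k$. All states of layer $0$ have the same successor, so $\Delta_0(T(\hat{\bm v}))=1$ and $\Delta_0(\hat{\bm v})\ge D_0$. By Lemma~\ref{lem:gap} and induction, $\Delta_k(\hat{\bm v})\ge D_k>0$, which is the event $\mathcal E_1$. The claimed bound therefore holds on the event in \eqref{eq:event}, and we conclude by averaging over the seed.
\end{proof}

\section{Lower bound for asynchronous updates.}\label{sec:async}

The instances of Section~\ref{sec:main} are acyclic apart from their absorbing states. An algorithm that is free to choose the order of its updates could process them layer by layer. We now show that this freedom does not remove the dependence on the horizon, as long as the model is accessed through $T$.

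A \emph{single-state query} submits a state $i$ and a vector $\bm v\in\R^n$, and receives $T(\bm v)_i$. Each query may depend on all earlier answers. In this model, $k$ iterations of VI cost $nk$ queries.

\begin{theorem}\label{th:async}
Let $\lambda\in(0,1)$, $k\ge1$, $b=\lceil2(k+1)\lambda^{-k}/(1-\lambda)\rceil$ and $n\ge8k^2b$. For every randomized algorithm that makes at most $nk/20$ single-state queries, there is an MDP with $n$ states and rewards in $\{0,1\}$ on which, with probability at least $2/3$,
\[
\|\hat{\bm v}-\bm v^*\|_\infty\ge\frac{\lambda^k}{4(1-\lambda)}.
\]
\end{theorem}

For $\lambda\ge1/2$ and $\epsilon\le1/(16(1-\lambda))$, estimating $\bm v^*$ within $\epsilon$ therefore takes
\[
\Omega\left(\frac{n}{1-\lambda}\log\frac1{\epsilon(1-\lambda)}\right)
\]
single-state queries, once $n$ exceeds a polynomial in $1/\epsilon$ and $1/(1-\lambda)$. This matches VI.

The instance here has a hidden chain, whose location among the states is unknown. Every state also has one action for each set of $b$ states. These actions mask a link of the chain unless the query already ranks its endpoint among the $b$ best states. The proof is in Appendix~\ref{app:async}.

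\section{Conclusion.}

On general MDPs with polynomially many states and actions, the guarantee of value iteration is minimax optimal, with the right constant, both among sweep algorithms with limited memory and among algorithms built from Bellman updates and policy evaluations. In particular, no quasi-Newton or Newton-type method of the latter kind can improve the worst-case dependence on the discount factor. A faster algorithm must exploit structure in the instance, store nearly a full state-action table, or read the model in an order of its own choosing.

We have not optimized the exponent in \eqref{eq:size}, and it would be interesting to find the largest number of sweeps, as a function of $n$, up to which VI remains optimal. Our construction also relies on random transitions. The corresponding question for deterministic MDPs contains the streaming complexity of directed reachability, and our argument does not address it.

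\appendix

\section{Proof of Theorem~\ref{th:async}.}\label{app:async}

\head{The instance.}
For each set $U$ of $b$ states, every state has a \emph{common} action with zero reward that leads to a uniform element of $U$. Draw states $z_0,\dots,z_k$ independently and uniformly, and let $Z$ be the set they form. We add $k+1$ \emph{hidden} actions. Hidden action $0$ is a self-loop at $z_0$ with reward $1$. For $\ell\in[k]$, hidden action $\ell$ leads from $z_\ell$ to $z_{\ell-1}$ with zero reward. Copies of common actions give all states the same number of actions.

The best common action for $\bm v$ yields $\lambda$ times the average of the $b$ largest entries of $\bm v$. Let $\mathrm{top}(\bm v)$ be the set of the corresponding states, with ties broken by index. Hidden action $\ell\ge1$ can beat all common actions only if $z_{\ell-1}\in\mathrm{top}(\bm v)$.

Write $V=1/(1-\lambda)$. Following the hidden actions shows that $v^*_{z_k}\ge\lambda^kV$. All states outside $Z$ have the same optimal value $c\ge0$, and $c\le\lambda\bigl(c+(k+1)V/b\bigr)$. By the choice of $b$, this gives $c\le\lambda^kV/2$. Hence, if $\|\hat{\bm v}-\bm v^*\|_\infty<\lambda^kV/4$, the set
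\[
\widehat Z=\{i:\hat v_i>3\lambda^kV/4\}
\]
contains $z_k$ and has at most $k+1$ elements. We fix the seed and show that this has probability at most $1/3$.

\head{A simulated run.}
We run the algorithm against the following simulation. It keeps a counter $f$, initially $0$, and the states $z_0,\dots,z_{f-1}$ are called \emph{disclosed}. On a query $(i,\bm v)$, it first discloses $z_f$ and increases $f$ by one if $i=z_f$, or if this is the $\lceil n/2\rceil$-th query since the last disclosure (or since the start). If now $f=k$, it aborts. Otherwise it returns $T(\bm v)_i$ computed with the common actions and only the hidden actions of index less than $f$.

Condition on the history of queries, disclosures and answers before some query. The answers depend only on disclosed states. Therefore $z_f$ is uniform on the states not queried since the last disclosure, of which there are more than $n/2$. The states $z_{f+1},\dots,z_k$ are uniform, independent of each other and independent of $z_f$. Let $Q\le nk/20$ bound the number of queries.

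\head{The simulation rarely aborts.}
Each query has $i=z_f$ with conditional probability at most $2/n$, and at most $2Q/n$ disclosures are triggered by the count of queries. The expected final value of $f$ is thus at most $4Q/n\le k/5$. By Markov's inequality, the simulation aborts with probability at most $1/5$.

\head{The simulation rarely errs.}
Consider a query $(i,\bm v)$ made when the counter equals $f$. If $i=z_f$, then hidden action $f$ is included before the answer is computed. So the answer can differ from the true one only if $i=z_\ell$ and $z_{\ell-1}\in\mathrm{top}(\bm v)$ for some $\ell>f$. This has conditional probability at most $k\cdot\frac1n\cdot\frac{2b}{n}$. Over all queries, the probability of a wrong answer is at most $2Qkb/n^2\le k^2b/(10n)\le1/80$.

\head{Conclusion of the proof.}
If the simulation does not abort, then $f<k$ at the end, so $z_k$ is uniform given the history. A set of at most $k+1$ states computed from the history contains $z_k$ with probability at most $(k+1)/n\le1/16$, since $n\ge8b\ge16(k+1)$. The true run coincides with the simulated one unless the latter aborts or errs. Hence $\|\hat{\bm v}-\bm v^*\|_\infty<\lambda^kV/4$ has probability at most $1/5+1/80+1/16<1/3$. Averaging over the seed gives a single MDP with the stated property. \qed

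\end{document}
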